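\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\htt}{\mathfrak{h}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\Bu}{\mathcal{B}}
\newcommand{\Po}{\mathcal{P}}

\title{Centrally generated primitive ideals of $U(\nt)$:\\ a uniform proof for all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nt$ be a maximal nilpotent subalgebra in a triangular decomposition of a complex semisimple Lie algebra. By results of Ignatyev, Penkov and Shevchenko, the centrally generated primitive ideals of $U(\nt)$ are exactly the images of the Kostant forms under the Dixmier map. Their proof goes type by type and includes a computer search. We give a short proof that treats all root systems at once. One direction follows from the weight grading of $U(\nt)$, and the other from the action of $\slt_2$ on the nilradical of a minimal parabolic subalgebra.
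\end{abstract}

\section{Introduction}

All algebras are over $\Cp$, and all Lie algebras are finite-dimensional. For a nilpotent Lie algebra $\nt$, the Dixmier map $f\mapsto J(f)$ identifies the coadjoint orbits in $\nt^*$ with the primitive ideals of the enveloping algebra $U(\nt)$. An ideal is \emph{centrally generated} if it has a set of generators lying in the center $Z(\nt)$ of $U(\nt)$. The ideal $J(f)$ has this property for $f$ in general position (see, e.g., \cite[Theorem 2.19]{IgnatyevPetukhov}), and one would like to know for exactly which $f$ it does.

The answer is known when $\nt$ is the nilradical of a Borel subalgebra of a semisimple Lie algebra. In this case $Z(\nt)$ is freely generated by canonical elements $\Delta_\beta$, where $\beta$ runs through the Kostant cascade $\Bu$ \cite{Joseph,Kostant1,Kostant2}. Modulo a primitive ideal $J$, each $\Delta_\beta$ is a scalar $c_\beta$. Write $\Delta$ for the set of simple roots. A linear form on $\nt$ is a Kostant form if its support lies between $\Bu\setminus\Delta$ and $\Bu$. Then three properties of $J$ are equivalent:
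\begin{itemize}
\item[i)] $J$ is centrally generated;
\item[ii)] $c_\beta\neq0$ for every $\beta\in\Bu\setminus\Delta$;
\item[iii)] $J=J(f)$ for some Kostant form $f$.
\end{itemize}

This is due to Ignatyev and Penkov in types $A$ and $C$ \cite[Theorem 3.1]{IgnatyevPenkov}, to Ignatyev in types $B$ and $D$ \cite[Theorem 2.4]{Ignatyev}, and to Ignatyev and Shevchenko for exceptional and reducible root systems \cite[Theorems 5.1, 5.2]{IgnatyevShevchenko}. In the last paper, (i) is derived from (ii) by splitting off Heisenberg ideals until a classical type is reached. The converse is the hard part. Each of the 382 patterns of zeros in $(c_\beta)$ that violate (ii) in an exceptional type is excluded by exhibiting distinct coadjoint orbits with the same central character. The sets of roots defining these orbits are found by computer.

Here we prove the equivalence for an arbitrary root system (Theorem~\ref{theo:main}), with no case analysis, induction on the rank or computation of orbits. We assume only the Joseph--Kostant description of $Z(\nt)$ and standard facts from Dixmier's book, both of which also underlie the earlier proofs. The idea for the hard implication is as follows. Suppose that $J$ is centrally generated and that $c_\beta=0$ for a non-simple $\beta$. For a suitable simple root $\alpha$, the algebra $U(\nt)/J$ is a skew polynomial ring in the root vector $e_\alpha$, and the derivation defined by $e_\alpha$ on the coefficient ring extends to an action of $\slt_2$. This forces the derivation to be inner, which yields a non-scalar central element of $U(\nt)/J$ and hence a contradiction.

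Section~\ref{sect:center} collects what we need about $Z(\nt)$. In Section~\ref{sect:cent} we show that Kostant forms give centrally generated ideals. Section~\ref{sect:sl2} contains the $\slt_2$ argument, which to our knowledge is new. The theorem is deduced in Section~\ref{sect:main}.

\section{The center of $U(\nt)$}\label{sect:center}

Fix a semisimple Lie algebra with a triangular decomposition $\gt=\nt_-\oplus\htt\oplus\nt$. Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots. Choose root vectors $e_\alpha$, $\alpha\in\Phi$, from a Chevalley basis, and let $e_\alpha^*$, $\alpha\in\Phi^+$, be the dual basis of $\nt^*$. We put $\langle\lambda,\alpha^\vee\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$ and write $\varpi_\alpha$, $\alpha\in\Delta$, for the fundamental weights. Weights in $U(\nt)$ and in the symmetric algebra $S(\nt)$ refer to the adjoint action of $\htt$.

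In each irreducible component of $\Phi$ take the highest root $\beta$, and call that component $\Phi_\beta$. The roots of $\Phi_\beta$ orthogonal to $\beta$ form a root system with a base contained in $\Delta$. Apply the same step to each of these systems, and continue until no roots remain.

\begin{definition}
The set $\Bu$ of all roots $\beta$ chosen in this process is the \emph{Kostant cascade}.
\end{definition}

By construction, any two of the systems $\Phi_\beta$ are nested or orthogonal. For $\beta,\gamma\in\Bu$, write $\gamma\succ\beta$ if $\Phi_\gamma\supsetneq\Phi_\beta$. Then
\begin{equation}\label{eq:order}
\gamma\succ\beta\quad\text{implies}\quad\gamma\perp\Phi_\beta\ \text{ and }\ \gamma\notin\Delta.
\end{equation}
The roots in $\Bu$ are pairwise orthogonal, and the product of the reflections in them is the longest element $w_0$ of the Weyl group \cite[Proposition 1.10]{Kostant1}. So, with $\lambda^*=-w_0\lambda$, we have
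\begin{equation}\label{eq:star}
\lambda+\lambda^*=\sum_{\gamma\in\Bu}\langle\lambda,\gamma^\vee\rangle\gamma\qquad(\lambda\in\htt^*).
\end{equation}
The involution $\lambda\mapsto\lambda^*$ permutes $\Delta$, sends $\varpi_\alpha$ to $\varpi_{\alpha^*}$, and fixes the lattice $\Zp\Bu$ pointwise.

Let $Y(\nt)$ be the algebra of $\nt$-invariants in $S(\nt)=\Cp[\nt^*]$. Symmetrization gives a weight-preserving algebra isomorphism $\sigma\colon Y(\nt)\to Z(\nt)$ \cite[4.8.12]{Dixmier}. For a map $\xi\colon\Bu\to\Cp$, put
\[
f_\xi=\sum_{\beta\in\Bu}\xi(\beta)e_\beta^*\in\nt^*.
\]

\begin{theorem}[Joseph, Kostant]\label{theo:JK}\leavevmode
\begin{itemize}
\item[\textup{a)}] $Y(\nt)$ is a polynomial algebra in $|\Bu|$ weight vectors, unique up to scalars. Their weights form a basis $\Po$ of the lattice $\Zp\Bu$.
\item[\textup{b)}] The weights of $Y(\nt)$ are exactly the dominant weights lying in $\Zp\Bu$.
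\item[\textup{c)}] A nonzero $p\in Y(\nt)$ of weight $\sum_{\gamma\in\Bu}b_\gamma\gamma$ can be scaled so that $p(f_\xi)=\prod_{\gamma\in\Bu}\xi(\gamma)^{b_\gamma}$ for all $\xi$.
\end{itemize}
\end{theorem}

For (a) see \cite[Theorem 3.6, Remarks 3.7, 3.9]{Kostant1}, for (b) see \cite{Joseph} or \cite[(2.10)]{Kostant2}, and for (c) see \cite[Theorem 8]{Kostant2}.

The next lemma can be read off from the lists of weights in \cite{Joseph} and \cite[Section 2]{Panov}. To avoid those lists, we derive it from the weights $\lambda+\lambda^*$ of the Lipsman--Wolf construction \cite[Section 2]{Kostant2}. For each $\beta\in\Bu$, fix a simple root $\alpha_\beta\in\Phi_\beta$ with $(\alpha_\beta,\beta)>0$.

\begin{lemma}\label{lemm:weights}
The elements of $\Po$ can be labelled $\mu_\beta$, $\beta\in\Bu$, so that
\begin{itemize}
\item[\textup{a)}] $\mu_\beta=\beta+\sum_{\gamma\succ\beta}r_\beta(\gamma)\gamma$ with $r_\beta(\gamma)\in\Zp_{\geq0}$;
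\item[\textup{b)}] $(\mu_\gamma,\alpha_\beta)=0$ whenever $\gamma\neq\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_\beta$ and $\nu_\beta=\varpi_\alpha+\varpi_{\alpha^*}$. By \eqref{eq:star},
\[
\nu_\beta=\sum_{\gamma\in\Bu}\langle\varpi_\alpha,\gamma^\vee\rangle\gamma.
\]
The coefficient of $\gamma$ is a nonnegative integer. Since $\gamma$ is the highest root of $\Phi_\gamma$, this coefficient is positive exactly when $\alpha\in\Phi_\gamma$. By \eqref{eq:order} and the choice of $\alpha$, this happens exactly when $\gamma\succeq\beta$.

By Theorem~\ref{theo:JK} (a) and (b), $\nu_\beta$ is a sum of elements of $\Po$. Let $\mu_\beta$ be one of the summands. All summands are dominant, so $\mu_\beta$ is a nonnegative combination of $\varpi_\alpha$ and $\varpi_{\alpha^*}$. As $\mu_\beta^*=\mu_\beta$, it is a positive multiple of $\nu_\beta$. Hence the integer matrix expressing the $\mu_\beta$ in terms of $\Bu$ is triangular with positive diagonal. In particular, the $\mu_\beta$ are distinct and exhaust $\Po$. Both $\Po$ and $\Bu$ are bases of $\Zp\Bu$, so the diagonal entries equal $1$. This proves (a).

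If $(\mu_\gamma,\alpha_\beta)\neq0$, then $\alpha_\beta\in\{\alpha_\gamma,\alpha_\gamma^*\}$. Thus $\nu_\beta=\nu_\gamma$, and $\beta=\gamma$ by triangularity.
\end{proof}

Property (a) determines the labelling, which is therefore the one used in \cite[Remark 2.2]{IgnatyevShevchenko}.

\begin{definition}
Let $p_\beta\in Y(\nt)$ be the generator of weight $\mu_\beta$, scaled as in Theorem~\ref{theo:JK} (c). The elements $\Delta_\beta=\sigma(p_\beta)$, $\beta\in\Bu$, are the \emph{canonical generators} of $Z(\nt)$.
\end{definition}

\section{Centrally generated ideals}\label{sect:cent}

We use the following facts \cite[4.7.4, 4.7.9, 4.6.8]{Dixmier}. The field $\Cp$ counts as a Weyl algebra in zero variables.

\begin{theorem}[Dixmier]\label{theo:D}
Let $\at$ be a nilpotent Lie algebra. For a proper two-sided ideal $I$ of $U(\at)$, the following are equivalent: $I$ is primitive; $I$ is maximal; the center of $U(\at)/I$ is $\Cp$; $U(\at)/I$ is a Weyl algebra. Moreover, every derivation of a Weyl algebra is inner.
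\end{theorem}

Thus a primitive ideal $J$ of $U(\nt)$ determines a tuple of scalars $c=(c_\beta)_{\beta\in\Bu}$ with $\Delta_\beta-c_\beta\in J$. We call $c$ the \emph{central character} of $J$. The elements $\Delta_\beta-c_\beta$ generate the maximal ideal $J\cap Z(\nt)$ of $Z(\nt)$. Let $J_c\subseteq J$ be the ideal that they generate in $U(\nt)$. To say that $J$ is centrally generated is then to say that $J=J_c$.

Next we recall the Dixmier map \cite[Chapter 6]{Dixmier}. Given $f\in\nt^*$, choose a polarization $\pt$ at $f$, that is, a subalgebra of $\nt$ which is a maximal isotropic subspace for the form $f([x,y])$. Then $J(f)$ is the largest two-sided ideal contained in the left ideal
\[
L(f,\pt)=\sum_{x\in\pt}U(\nt)(x-f(x)).
\]
It is primitive and does not depend on $\pt$. It contains $\sigma(p)-p(f)$ for all $p\in Y(\nt)$ \cite[6.6.9 (c)]{Dixmier}. By Theorem~\ref{theo:JK} (c) and Lemma~\ref{lemm:weights} (a), the central character of $J(f_\xi)$ is therefore
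\begin{equation}\label{eq:c}
c_\beta=\xi(\beta)\prod_{\gamma\succ\beta}\xi(\gamma)^{r_\beta(\gamma)},\qquad\beta\in\Bu.
\end{equation}

\begin{definition}
The form $f_\xi$ is a \emph{Kostant form} if $\xi$ has no zeros on $\Bu\setminus\Delta$.
\end{definition}

The proof of the next proposition adapts the grading argument familiar from the torus stratification of Goodearl and Letzter \cite{GoodearlLetzter}.

\begin{proposition}\label{prop:generic}
Let $J$ be a primitive ideal of $U(\nt)$ with $c_\beta\neq0$ for all $\beta\in\Bu$. Then $J=J_c$.
\end{proposition}

\begin{proof}
First, $J$ contains no nonzero weight vector. Indeed, suppose that it contains one. The operators $\mathrm{ad}\,e_\alpha$, $\alpha\in\Phi^+$, raise weights and preserve the finite-dimensional terms of the standard filtration of $U(\nt)$. Applying them for as long as a nonzero result is possible, we reach a nonzero central weight vector in $J$. The $\mu_\beta$ are linearly independent, so this vector is a multiple of a monomial in the $\Delta_\beta$. But such a monomial is a nonzero scalar modulo $J$, a contradiction.

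Now grade $U(\nt)$ by weights modulo $\Zp\Bu$. The generators of $J_c$ have degree zero, so $U(\nt)/J_c$ inherits this grading. Its center is graded too, being the centralizer of the homogeneous elements $e_\alpha$. A homogeneous central element $a$ of $U(\nt)/J_c$ is the image of a sum of weight vectors $u_1,\ldots,u_k$ whose weights are congruent modulo $\Zp\Bu$. Since $\Po$ is a basis of $\Zp\Bu$, we can write the weight of $u_i$ as $\nu+\sum_\beta d_{i\beta}\mu_\beta$ with a common $\nu$ and integers $d_{i\beta}$. Take an integer $d$ exceeding all $d_{i\beta}$, and put
\[
u=\sum_{i=1}^k u_i\prod_{\beta\in\Bu}(\Delta_\beta/c_\beta)^{d-d_{i\beta}}.
\]
Then $u$ also has image $a$, and it is a weight vector of weight $\nu+d\sum_\beta\mu_\beta$. For each $\alpha\in\Phi^+$, the commutator $[e_\alpha,u]$ is a weight vector in $J_c\subseteq J$, so it is zero. Hence $u\in Z(\nt)$, and $a$ is a scalar.

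The center of $U(\nt)/J_c$ is thus $\Cp$. By Theorem~\ref{theo:D}, $J_c$ is maximal, so $J=J_c$.
\end{proof}

\begin{corollary}\label{coro:Kostant}
If $f_\xi$ is a Kostant form, then $J(f_\xi)$ is centrally generated.
\end{corollary}

\begin{proof}
Let $\chi$ be the sum of the $e_\beta^*$ over those $\beta\in\Bu$ for which $\xi(\beta)=0$. By \eqref{eq:c} and Proposition~\ref{prop:generic}, the ideal $J(f_\xi+\chi)$ is centrally generated. The roots occurring in $\chi$ are simple, so $\chi$ vanishes on $[\nt,\nt]$. Hence a polarization $\pt$ at $f_\xi$ is also one at $f_\xi+\chi$, and the map $x\mapsto x+\chi(x)$, $x\in\nt$, extends to an automorphism of $U(\nt)$. This automorphism carries $L(f_\xi+\chi,\pt)$ onto $L(f_\xi,\pt)$, and so $J(f_\xi+\chi)$ onto $J(f_\xi)$. Since automorphisms preserve the center, the claim follows.
\end{proof}

\section{Nonvanishing of the central character}\label{sect:sl2}

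We turn to the converse. Passing to an ideal of codimension one and using inner derivations of Weyl algebras is a classical technique \cite[Section 4.7]{Dixmier}. The additional point here is that, if $c_\beta=0$, the root vector $e_{-\alpha_\beta}\notin\nt$ also acts on the relevant quotient.

\begin{proposition}\label{prop:nonzero}
Let $J$ be a centrally generated primitive ideal of $U(\nt)$. Then $c_\beta\neq0$ for every $\beta\in\Bu\setminus\Delta$.
\end{proposition}

\begin{proof}
Put $A=U(\nt)/J$ and $z_\gamma=\Delta_\gamma-c_\gamma$ for $\gamma\in\Bu$. The $z_\gamma$ generate $J$, and the center of $A$ is $\Cp$. Suppose that $c_\beta=0$ for some $\beta\in\Bu\setminus\Delta$, and let $\alpha=\alpha_\beta$. The root $\beta$ is long in $\Phi_\beta$, it differs from $\alpha$, and $(\alpha,\beta)>0$. Hence $\langle\alpha,\beta^\vee\rangle=1$.

Let $t$ be the automorphism of $U(\nt)$ that multiplies vectors of weight $\nu$ by $(-1)^{\langle\nu,\beta^\vee\rangle}$. Since $\Bu$ is orthogonal, $\langle\nu,\beta^\vee\rangle$ is even for $\nu\in\Zp\Bu$. So $t$ fixes $Z(\nt)$ pointwise. In particular, it preserves $J$ and acts on $A$. On the other hand, $t$ anticommutes with every operator that lowers weights by $\alpha$.

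Let $\mt$ be the span of the $e_\delta$ with $\delta\in\Phi^+\setminus\{\alpha\}$. This is the nilradical of a minimal parabolic subalgebra, and it is stable under the $\slt_2$-triple $e_\alpha$, $[e_\alpha,e_{-\alpha}]$, $e_{-\alpha}$. Denote by $E$, $H$, $F$ the corresponding derivations of $U(\mt)$. They make $U(\mt)$ a locally finite $\slt_2$-module. We shall use repeatedly that a derivation of an algebra preserves its center.

\medskip
\emph{Step 1: $Z(\nt)\subseteq U(\mt)$.} The form $e_\alpha^*$ vanishes on $[\nt,\nt]$, so it extends to a derivation $\partial$ of $U(\nt)$ with $\partial e_\alpha=1$ and $\partial\mt=0$. This derivation lowers weights by $\alpha$. If $z\in Z(\nt)$, then $\partial z\in Z(\nt)$, so
\[
\partial z=t(\partial z)=-\partial(tz)=-\partial z,
\]
and $\partial z=0$. But $\partial$ acts on $U(\nt)=\bigoplus_{k\geq0}U(\mt)e_\alpha^k$ as differentiation with respect to $e_\alpha$, so its kernel is $U(\mt)$. This proves the claim.

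Let $I$ be the ideal of $U(\mt)$ generated by the $z_\gamma$, and put $R=U(\mt)/I$. Then $J=\bigoplus_{k\geq0}Ie_\alpha^k$. Hence $I=J\cap U(\mt)$, the algebra $R$ is a subalgebra of $A$, and
\begin{equation}\label{eq:free}
A\text{ is a free left $R$-module with basis }1,\ e_\alpha,\ e_\alpha^2,\ \ldots
\end{equation}

\medskip
\emph{Step 2: $I$ is stable under $\slt_2$.} We have $Ez_\gamma=0$ and $H=[E,F]$, so it suffices to show that $v=Fz_\gamma$ lies in $I$ for each $\gamma\in\Bu$. As $z_\gamma$ is central in $U(\mt)$, so is $v$. Furthermore,
\[
[e_\alpha,v]=EFz_\gamma=Hz_\gamma=\langle\mu_\gamma,\alpha^\vee\rangle\Delta_\gamma.
\]
For $\gamma\neq\beta$ the right-hand side is zero by Lemma~\ref{lemm:weights} (b). For $\gamma=\beta$ it lies in $J$, because $c_\beta=0$. In both cases the image of $v$ in $A$ is central. It is therefore a scalar, and so is fixed by $t$. But $F$ lowers weights by $\alpha$, so $t(v)=-v$. Hence this scalar is zero, and $v\in J\cap U(\mt)=I$.

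\medskip
\emph{Step 3: the center of $R$ is $\Cp$.} By Step 2, $\slt_2$ acts on $R$ by derivations, and the action is locally finite. So the center of $R$ is a sum of finite-dimensional simple $\slt_2$-modules. A highest weight vector of any one of them commutes with $R$ and with $e_\alpha$. It is thus central in $A$, hence a scalar. Derivations kill scalars, so each of these simple modules equals $\Cp\cdot1$.

\medskip
By Step 3 and Theorem~\ref{theo:D} applied to $\mt$, the algebra $R$ is a Weyl algebra, and its derivation $E$ is inner. Choose $a\in R$ with $[e_\alpha,x]=[a,x]$ for all $x\in R$. The element $e_\alpha-a$ of $A$ commutes with $R$, and together with $R$ it generates $A$. So it is central in $A$. By \eqref{eq:free}, it is not a scalar. This is a contradiction.
\end{proof}

\section{Proof of the main result}\label{sect:main}

It remains to solve the triangular system \eqref{eq:c}, which is done as in \cite[Section 5]{IgnatyevShevchenko}.

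\begin{theorem}\label{theo:main}
Let $\gt$ be any complex semisimple Lie algebra, and let $J$ be a primitive ideal of $U(\nt)$ with central character $c$. Then the following are equivalent:
\begin{itemize}
\item[\textup{i)}] $J$ is centrally generated;
\item[\textup{ii)}] $c_\beta\neq0$ for every $\beta\in\Bu\setminus\Delta$;
\item[\textup{iii)}] $J=J(f_\xi)$ for some Kostant form $f_\xi$.
\end{itemize}
In this case $\xi$ is determined by $J$ through the recursion
\begin{equation}\label{eq:xi}
\xi(\beta)=c_\beta\prod_{\gamma\succ\beta}\xi(\gamma)^{-r_\beta(\gamma)},\qquad\beta\in\Bu.
\end{equation}
\end{theorem}

\begin{proof}
$\mathrm{(i)}\Longrightarrow\mathrm{(ii)}$. This is Proposition~\ref{prop:nonzero}.

$\mathrm{(ii)}\Longrightarrow\mathrm{(iii)}$. Define $\xi$ by \eqref{eq:xi}, starting from the maximal elements of $\Bu$ for the order $\succ$. By \eqref{eq:order}, only non-simple roots $\gamma$ occur in the product. By (ii) and induction, $\xi(\gamma)\neq0$ for all non-simple $\gamma$. So $\xi$ is well defined, and $f_\xi$ is a Kostant form. By \eqref{eq:c}, the central character of $J(f_\xi)$ is $c$. Corollary~\ref{coro:Kostant} now gives $J(f_\xi)=J_c\subseteq J$. Since $J(f_\xi)$ is maximal, it equals $J$.

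$\mathrm{(iii)}\Longrightarrow\mathrm{(i)}$. This is Corollary~\ref{coro:Kostant}.

Finally, if $J=J(f_\xi)$ for a Kostant form $f_\xi$, then \eqref{eq:c} holds, and by \eqref{eq:order} it can be rewritten as \eqref{eq:xi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dixmier} J. Dixmier. \emph{Enveloping Algebras}. Grad. Stud. in Math. \textbf{11}. AMS, 1996.

\bibitem{GoodearlLetzter} K.R. Goodearl, E.S. Letzter. The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras. Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem{Ignatyev} M.V. Ignatyev. Centrally generated primitive ideals of $U(\nt)$ in types $B$ and $D$. arXiv:1709.09543.

\bibitem{IgnatyevPenkov} M. Ignatyev, I. Penkov. Infinite Kostant cascades and centrally generated primitive ideals of $U(\nt)$ in types $A_\infty$, $C_\infty$. arXiv:1502.05486.

\bibitem{IgnatyevPetukhov} M. Ignatyev, A. Petukhov. The orbit method for locally nilpotent infinite-dimensional Lie algebras. arXiv:2004.01068.

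\bibitem{IgnatyevShevchenko} M.V. Ignatyev, A.A. Shevchenko. Centrally generated primitive ideals of $U(\nt)$ for exceptional types. arXiv:1907.04219.

\bibitem{Joseph} A. Joseph. A preparation theorem for the prime spectrum of a semisimple Lie algebra. J. Algebra \textbf{48} (1977), 241--289.

\bibitem{Kostant1} B. Kostant. The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group. Moscow Math. J. \textbf{12} (2012), 605--620; arXiv:1101.5382.

\bibitem{Kostant2} B. Kostant. Center of $U(\nt)$, cascade of orthogonal roots, and a construction of Lipsman--Wolf. In: \emph{Lie Groups: Structure, Actions, and Representations}. Progr. in Math. \textbf{306}. Birkh\"auser, 2013; arXiv:1201.4494.

\bibitem{Panov} A.N. Panov. Reduction of spherical functions. arXiv:0911.2369.

\end{thebibliography}

\end{document}
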